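\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label={\rm(\alph*)}}

\begin{document}

\title{Backward martingale transport maps\\ and their critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study backward martingale transport in a pseudo-Euclidean space of dimension $d$ and index $m$. Kramkov and S\^{\i}rbu obtained existence and uniqueness of an optimal map when the law of the input $Y$ vanishes on $c-c$ surfaces with nonnegative normals. We show that only surfaces of rank $m$ matter: those on which two $m$-parameter envelopes of affine functions meet. A general $c-c$ surface has rank $d-1$. The new condition is strictly weaker whenever $m\le d-2$, and the rank $m$ cannot be lowered. It follows that the critical dimension is $m$ rather than $d-1$. For a generic $C^2$ function $f$ of $n$ variables, $Y=f(\xi)$ has a unique optimal map for every $\xi$ with a density if and only if $n>m$. For $m=d-1$, we show that no $c-c$ surface can be dropped from the existence condition. We apply the results to the Rochet--Vila equilibrium with insider.
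\end{abstract}

\begin{description}
\item[Keywords:] martingale optimal transport, pseudo-Euclidean space, $c-c$ surface, metric entropy, insider trading.
\item[AMS Subject Classification (2020):] 60G42, 49Q22, 26B25, 91B24.
\end{description}

\section{Introduction}

Fix an invertible symmetric $d\times d$ matrix $S$ with $m$ positive eigenvalues, $0<m<d$. The number $m$ is the \emph{index} of $S$. We write $S(x,y):=\ip{x}{Sy}$ and $S[x]:=S(x,x)$. Let $Y$ be a square-integrable random vector in $\R^d$ with law $\nu$. The \emph{map problem} is to
\begin{equation}\label{eq:map}
\text{maximize }\tfrac12\E S(X,Y)\text{ over $Y$-measurable $X$ with }\E(Y|X)=X.
\end{equation}
In the \emph{plan problem}, the same objective is maximized over all laws $\gamma$ of pairs $(X,Y)$ with $\E(Y|X)=X$ and $Y\sim\nu$. We call $Y$ \emph{well posed} if there is exactly one optimal plan and it is induced by a map. That map is then the only solution of~\eqref{eq:map}.

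Extending the planar results of Kramkov and Xu~\cite{KX}, Kramkov and S\^{\i}rbu~\cite{KS} prove that an optimal map exists if $\nu$ vanishes on the $c-c$ surfaces (graphs of differences of convex functions) with strictly positive $S$-normals. They prove that $Y$ is well posed if $\nu$ also vanishes on the surfaces with isotropic or almost isotropic normals. These are the best criteria known to us. They resemble the condition of the Brenier--McCann theorem, where Gigli~\cite{Gigli} showed that every $c-c$ surface must be excluded.

For martingale transport, far fewer surfaces are needed if $m\le d-2$.
\begin{enumerate}
\item Theorem~\ref{th:main} replaces the $c-c$ surfaces with \emph{walls of rank $m$}. It contains the existence and uniqueness criteria of~\cite[Theorems~4.6, 5.2, and~5.3]{KS} and makes no assumption on $\supp\nu$.
\item Theorem~\ref{th:curv} gives an explicit curvature test. For $m\le d-2$, it covers every law with a density on a positively curved hypersurface, such as a sphere. The criteria of~\cite{KS} exclude the surface measure of a sphere.
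\item Let $\mathcal W$ be the set of $f\in C^2([0,1]^n;\R^d)$ such that $f(\xi)$ is well posed for every $\xi$ with a density. Theorems~\ref{th:generic} and~\ref{th:sharp} show that $\mathcal W$ is residual if $n>m$ and is not even dense if $n\le m$.
\item Theorem~\ref{th:smooth} gives generic well-posedness in $C^\infty$ if $n\ge 2m$ or $n=d-1>m$. The threshold is thus also $m$ for smooth functions when $m=1$ or $m\ge d-2$, and in particular when $d\le4$.
\item Theorem~\ref{th:sharp} shows that the rank $m$ cannot be replaced with $m-1$. For $m=d-1$, it gives a converse to the existence criterion of~\cite{KS}, in the spirit of~\cite{Gigli}.
\end{enumerate}
Our conditions are sharp in these senses, but are not necessary for an individual law. We have not settled generic well-posedness in $C^\infty$ for $m<n<\min(2m,d-1)$.

The starting point is the duality theorem of~\cite{KSdual}. It implies that the dual optimizer is touched from two sides along an optimal plan. The criteria of~\cite{KS} rest on the description of all singularities of the projection on this optimizer in~\cite{KSsing}, which refines Zaj\'{\i}\v{c}ek's theorem~\cite{Zaj}. We use the two-sided contact and the fact that the optimizer has dimension $m$. The counting argument in Section~\ref{sec:generic} adapts the entropy method of Vitushkin and Kolmogorov for superpositions of functions; see~\cite{KT}.

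The plan problem is also a problem of Bayesian persuasion. In that setting, the preprint~\cite[Section~5]{MS} asserts that a non-randomized optimal signal exists for every continuous function of a state with a density. Theorem~\ref{th:sharp}(a) shows that such a statement needs further restrictions. Planar examples without an optimal map appear in~\cite{KX}. The application to the insider model of Rochet and Vila~\cite{RV} is in Section~\ref{sec:equil}.

\subsection*{Notations}

A vector $w\ne0$ is \emph{strictly positive}, \emph{nonnegative}, or \emph{isotropic} if $S[w]>0$, $S[w]\ge0$, or $S[w]=0$. The Lebesgue measure of $E$ is $|E|$. For $f:\R^n\to\R^d$, we denote by $Df$ its Jacobian matrix and by $S(w,D^2f)$ the matrix with entries $S(w,\partial_i\partial_jf)$. A set is \emph{residual} if it contains a countable intersection of dense open sets. We use freely the theorems of Rademacher, Alexandrov, Lusin, and Whitney; see~\cite{EG}.

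\section{Optimal plans and splitting sets}

A set $G\subset\R^d$ is \emph{$S$-monotone} if $S[x-z]\ge0$ for $x,z\in G$. Let $\M$ be the family of maximal such sets. By Kirszbraun's theorem, every $G\in\M$ is a Lipschitz graph over $\R^m$; see~\cite[Example~2.4]{KSdual}. Thus,
\begin{equation}\label{eq:param}
G=g(\R^m),\quad\text{where $g$ is Lipschitz and has a linear left inverse.}
\end{equation}
Put
\[
\ell_x(y):=S(x,y)-\tfrac12S[x],\qquad \psi_G(y):=\sup_{x\in G}\ell_x(y),
\]
and let $P_G(y)$ be the closed set of maximizers. A set $G\in\M$ is \emph{optimal} if it minimizes $\int\psi_G\,d\nu$.

\begin{Theorem}[{\cite[Theorem~2.5]{KSdual}}]\label{th:dual}
Optimal plans and optimal sets exist. Let $G$ be an optimal set. A plan $\gamma$ is optimal if and only if $x\in P_G(y)$, $\gamma$-a.s. In this case, for $\gamma$-almost every $(x,y)$, there is $\epsilon>0$ such that $x\in P_G(x+\epsilon(x-y))$.
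\end{Theorem}

Let $O_G(y)$ be the set of $x\in G$ such that, for some constant $K$,
\begin{equation}\label{eq:two}
0\le\ell_x(y)-\ell_z(y)\le K\,S[z-x],\qquad z\in G.
\end{equation}
Applying the identity
\begin{equation}\label{eq:id}
\ell_x(y)-\ell_z(y)=\tfrac12S[z-x]-S(z-x,y-x)
\end{equation}
at $y$ and at $x+\epsilon(x-y)$, we obtain~\eqref{eq:two} with $K=(1+1/\epsilon)/2$. Hence, $x\in O_G(y)$ almost surely under every optimal plan. The graph of $O_G$ is $\sigma$-compact, and so are the \emph{splitting sets}
\begin{align*}
W(G)&:=\{y:\ x_1\ne x_2\text{ for some }x_1,x_2\in O_G(y)\},\\
W_1(G)&:=\{y:\ S[x_1-x_2]>0\text{ for some }x_1,x_2\in O_G(y)\}.
\end{align*}

\begin{Theorem}\label{th:split}
Let $G$ be an optimal set. If $\nu(W_1(G))=0$, then some optimal plan is induced by a map. If $\nu(W(G))=0$, then $Y$ is well posed.
\end{Theorem}

The proof adapts that of~\cite[Theorem~4.2]{KS} from $P_G$ to the smaller multifunction $O_G$. It needs one lemma.

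\begin{Lemma}\label{lem:iso}
Let $G\in\M$, $x\in O_G(y)$, $x'\in G$, and $S[x-x']=0$. Then $x_\theta:=\theta x+(1-\theta)x'\in O_G(y)$ for $\theta\in(0,1]$.
\end{Lemma}

\begin{proof}
For every $z\in\R^d$,
\[
S[z-x_\theta]=\theta S[z-x]+(1-\theta)S[z-x'].
\]
For $z\in G$, this is at least $\theta S[z-x]\ge0$, so $x_\theta\in G$ by maximality. By~\eqref{eq:two}, $\ell_{x'}(y)=\ell_x(y)$. The identity above with $z=y$ then gives $\ell_{x_\theta}(y)=\ell_x(y)$. Thus,~\eqref{eq:two} holds for $x_\theta$ with the constant $K/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:split}]
On an extension of the probability space, take $Z$ such that the law of $(Z,Y)$ is an optimal plan. Then $Z\in O_G(Y)$. If $\nu(W(G))=0$, this relation determines $Z$ as a Borel function of $Y$, which proves the second assertion.

Assume that $\nu(W_1(G))=0$. By Lemma~\ref{lem:iso}, almost surely, $O_G(Y)$ is convex and
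\[
\cl O_G(Y)=\{x\in G:\ S[x-Z]=0\}.
\]
Both multifunctions $O_G$ and $z\mapsto\{x\in G:S[x-z]=0\}$ have $\sigma$-compact graphs. Therefore, $\zeta:=(\dist(q,O_G(Y)))_{q\in\mathbb Q^d}$ is both $Y$-measurable and $Z$-measurable. It follows that
\[
X:=\E(Y|\zeta)=\E(Z|\zeta)
\]
is admissible in~\eqref{eq:map}. The closed convex set $\cl O_G(Y)$ is determined by $\zeta$ and carries the conditional law of $Z$ given $\zeta$. Hence, it contains $X$. As $\cl O_G(Y)\subset P_G(Y)$, the law of $(X,Y)$ is optimal by Theorem~\ref{th:dual}.
\end{proof}

\section{Existence and uniqueness of optimal maps}

We first recall the conditions of~\cite{KS}. Let $C$ be a compact subset of $\{w:w^j=1\}$, and let $z^{-j}$ denote $z$ without its $j$th coordinate. A \emph{$c-c$ surface with normals in $C$} is a set
\[
\{y:\ h(Sy)=0\},\qquad h(z)=z^j+g_1(z^{-j})-g_2(z^{-j}),
\]
where $g_1,g_2$ are convex with linear growth and $\nabla h\in C$ wherever both are differentiable. Existence is proved in~\cite{KS} under (A1), and uniqueness under (A1) together with (A2) or (A3). Both results assume that $\conv\supp\nu$ has interior points.
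\begin{enumerate}[label={\rm(A\arabic*)}]
\item $\nu$ vanishes on $c-c$ surfaces with strictly positive normals.
\item $m=1$ and $\nu$ vanishes on hyperplanes $\{y:S(w,y)=c\}$ with isotropic $w$.
\item $m>1$ and $\nu$ vanishes on each Borel set that, for every $\delta>0$, is covered by countably many $c-c$ surfaces whose normals satisfy $0\le S[w]\le\delta$.
\end{enumerate}

\begin{Definition}\label{def:wall}
A compact set $A\subset\R^d$ is a \emph{wall of rank $r$} if there are a constant $K$, compact sets $T_1,T_2\subset\R^r$, and affine functions
\[
a_{i,t}(y)=S(p_i(t),y)+c_i(t),\qquad t\in T_i,\ i=1,2,
\]
with Lipschitz $p_i$ and $c_i$, such that
\begin{enumerate}[label={\rm(\roman*)}]
\item the set of \emph{normals} $N:=p_2(T_2)-p_1(T_1)$ satisfies $0\notin\conv N$;
\item for every $y\in A$, there are $t_i\in T_i$ with $a_{1,t_1}(y)=a_{2,t_2}(y)$ and
\[
0\le a_{i,t_i}(y)-a_{i,t}(y)\le K|t-t_i|^2,\qquad t\in T_i,\ i=1,2.
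\]
\end{enumerate}
The wall is \emph{nonnegative} or \emph{strictly positive} if all its normals are.
\end{Definition}

Only the last sentence of the definition depends on the choice of $S$.

\begin{Remark}
Walls of rank $0$ lie in hyperplanes. Every $c-c$ surface is a countable union of walls of rank $d-1$. Indeed, let $a_t$ be the affine function with slope $q$ that supports a finite convex function on $\R^{d-1}$ at $u$, where $t=u+q$ is Minty's parameter. Its coefficients are locally Lipschitz in $t$, and
\[
0\le a_{t_0}(u_0)-a_t(u_0)\le\ip{q_0-q}{u_0-u}\le|t-t_0|^2.
\]
\end{Remark}

The following theorem is our main criterion.

\begin{Theorem}\label{th:main}
Consider the conditions:
\begin{enumerate}[label={\rm(B\arabic*)}]
\item $\nu$ vanishes on strictly positive walls of rank $m$.
\item $\nu$ vanishes on nonnegative walls of rank $m$.
\end{enumerate}
Under {\rm(B1)}, an optimal map exists and induces an optimal plan. Under {\rm(B2)}, or under {\rm(B1)} and {\rm(A2)}, we have $\nu(W(G))=0$ for every $G\in\M$, and $Y$ is well posed.
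\end{Theorem}

\begin{proof}
Let $G\in\M$ and take $g$ from~\eqref{eq:param}. Let $K$ be an integer, and let $T_1,T_2\subset\R^m$ be closed balls with rational centers and radii such that $0\notin\conv(g(T_2)-g(T_1))$. Consider the compact set
\begin{equation}\label{eq:cover}
\{y:\ |y|\le K,\ \eqref{eq:two}\text{ holds for some }x\in g(T_1)\text{ and some }x\in g(T_2)\}.
\end{equation}
It is a nonnegative wall of rank $m$, with $a_{i,t}=\ell_{g(t)}$. These countably many walls cover $W(G)$, and the strictly positive ones cover $W_1(G)$.

Suppose that $m=1$ and $y\in W(G)\setminus W_1(G)$. By Lemma~\ref{lem:iso}, $O_G(y)$ contains an isotropic segment. The segment contains $g(q)$ and $g(q')$ for some rationals $q\ne q'$. By~\eqref{eq:id}, $S(g(q')-g(q),y-g(q))=0$. Hence, $W(G)\setminus W_1(G)$ lies in countably many of the hyperplanes from (A2).

All assertions now follow from Theorem~\ref{th:split}.
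\end{proof}

We check that Theorem~\ref{th:main} contains the criteria of~\cite{KS}.

\begin{Proposition}
{\rm(A1)} implies {\rm(B1)}. {\rm(A1)} and {\rm(A3)} imply {\rm(B2)}.
\end{Proposition}

\begin{proof}
We use~\cite[Theorem~2.2]{KSsing}. Let $F$ be a closed convex function and let $C_1,C_2$ be compact sets with $w^j>0$ on $C_2-C_1$. That theorem states that the points $y$ for which $\partial F(Sy)$ meets both $C_1$ and $C_2$ lie on a $c-c$ surface with normals in $\{w/w^j:w\in C_2-C_1\}$.

Cutting $T_1$ and $T_2$ into small compact pieces represents a wall $A$ as a finite union of walls. For each of them, after a possible exchange of the indices, there is $j$ with $w^j\ge c$ for all normals, where $c>0$ depends only on the original wall. Take $F(z)=\max_{i,t}(\ip{p_i(t)}{z}+c_i(t))$. We see that $A$ is covered by finitely many $c-c$ surfaces whose normals are multiples of those of $A$. This proves the first assertion.

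Let $A$ be nonnegative. Let $A_0$ be the compact set of those $y\in A$ for which (ii) holds with isotropic $p_2(t_2)-p_1(t_1)$. Using ever smaller pieces, we cover $A\setminus A_0$ by countably many strictly positive walls. For any $\delta>0$, we also cover $A_0$ by finitely many walls with $0\le S[w]\le c^2\delta$. Thus, $A\setminus A_0$ is null by (A1), and $A_0$ is null by (A3).
\end{proof}

\section{Laws on curved surfaces}

In this section, $D\subset\R^n$ is open and $f\in C^2(D;\R^d)$.

\begin{Theorem}\label{th:curv}
Assume that for almost every $u\in D$ and every nonnegative vector $w$ with $Df(u)^TSw=0$, the matrix $S(w,D^2f(u))$ has $m+1$ positive or $m+1$ negative eigenvalues. If $\xi$ has a density on $D$ and $Y=f(\xi)$ is square-integrable, then {\rm(B2)} holds and $Y$ is well posed.
\end{Theorem}

If $m\le d-2$, the theorem applies to every $C^2$ hypersurface with positive principal curvatures. If $d\ge2m+2$, nonzero Gauss curvature is enough. The surface measure of a sphere violates (A1), because a small cap with strictly positive normals lies on a $c-c$ surface with such normals. Hence, (B1) and (B2) are strictly weaker than the conditions of~\cite{KS} whenever $m\le d-2$.

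We begin with a tangency lemma. For a wall $A$, the set of triples $(y,t_1,t_2)$ satisfying (ii) is compact, so $t_1$ and $t_2$ can be chosen as Borel functions of $y$.

\begin{Lemma}\label{lem:tan}
Let $A$ be a wall and $E_0\subset f^{-1}(A)$ be a Borel set with $|E_0|>0$. Let Borel functions $t_1(u),t_2(u)$ on $E_0$ satisfy {\rm(ii)} at $y=f(u)$. There are a compact set $E\subset E_0$ with $|E|>0$ and a function $\phi$ such that, on $E$, the $t_i$ are continuous, $\phi$ and $\nabla\phi$ are Lipschitz, and
\[
a_{i,t_i(u)}(f(u))=\phi(u),\qquad Df(u)^TSp_i(t_i(u))=\nabla\phi(u),\qquad i=1,2.
\]
In particular, for $u\in E$ and $\omega_u:=a_{2,t_2(u)}-a_{1,t_1(u)}$, the function $\omega_u\circ f$ and its gradient vanish at $u$.
\end{Lemma}

\begin{proof}
The functions $\phi_i:=\max_t a_{i,t}\circ f$ are locally semiconvex and coincide on $E_0$. Hence, they have the same gradient almost everywhere on $E_0$. The function $a_{i,t_i(u)}\circ f$ touches $\phi_i$ from below at $u$, which gives the identities with $\phi=\phi_1$. By Alexandrov's theorem, $\nabla\phi$ is Lipschitz on a subset of positive measure. Lusin's theorem gives the rest.
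\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curv}]
Suppose that $|f^{-1}(A)|>0$ for a nonnegative wall $A$ of rank $m$. Take $E$ from Lemma~\ref{lem:tan} and a density point $u_0\in E$ at which the assumption holds. After a possible exchange of the indices, the Hessian of $\omega_{u_0}\circ f$ at $u_0$ is positive definite on a subspace $L$ of dimension $m+1$.

Let $u,u'\in E$ be close to $u_0$ with $u'-u\in L$, and put $y'=f(u')$. Taylor's formula, the continuity of the $t_i$, and (ii) give, for some $c>0$,
\[
c|u'-u|^2\le\omega_u(y')\le a_{1,t_1(u')}(y')-a_{1,t_1(u)}(y')\le K|t_1(u')-t_1(u)|^2.
\]
Near $u_0$, every slice of $E$ parallel to $L$ is thus a Lipschitz image of a subset of $\R^m$. Its $(m+1)$-dimensional measure is zero. By Fubini's theorem, $E$ is null near $u_0$, a contradiction.
\end{proof}

\section{Generic laws of dimension above the index}\label{sec:generic}

Let $I:=[0,1]^n$.

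\begin{Theorem}\label{th:generic}
Let $s\ge2$ and $r\ge0$ be integers. Let $\lambda$ be a probability measure on $I$ that vanishes on Borel sets of Hausdorff dimension at most $sr/2$. For every $f$ in a residual subset of $C^s(I;\R^d)$, we have $\lambda(f^{-1}(A))=0$ for all walls $A$ of rank $r$.

In particular, let $s=2$ and let $\lambda$ vanish on Borel sets of dimension at most $m$. For such a generic $f$, the input $f(\xi)$ is well posed for every $S$ of index $m$ and every $\xi$ whose law is absolutely continuous with respect to $\lambda$.
\end{Theorem}

For Lebesgue measure, the last condition is $n>m$, however large $d$ may be.

\begin{proof}
Fix an integer $K$ and $e\in\mathbb Q^d$. For $\epsilon\in(0,1)$, let $\mathcal F_\epsilon$ consist of the functions $h=h_2-h_1$ with the following properties. Each $h_i$ is the maximum of at most $K\epsilon^{-r}$ affine functions with coefficients bounded by $K$. Moreover, $\ip{q_2-q_1}{e}\ge1$ whenever $q_i$ is the slope of one of the functions defining $h_i$. These $h$ are equi-Lipschitz, and
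\begin{equation}\label{eq:incr}
h(y+\theta e)\ge h(y)+\theta,\qquad\theta\ge0.
\end{equation}
For every wall $A$ of rank $r$, there are $K$ and $e$ such that each $\mathcal F_\epsilon$ contains a function $h$ with $|h|\le K\epsilon^2$ on $A$. Indeed, (i) provides $e$, and by (ii) we can take for $h_i$ the maximum of $a_{i,t}$ over an $\epsilon$-net of $T_i$.

For rational $\eta\in(0,1)$, let $\mathcal O=\mathcal O(K,e,\eta)$ be the set of $f$ for which there are $\epsilon$ and $b>K\epsilon^2$ with
\[
\lambda(|h\circ f|\le b)\le\eta,\qquad h\in\mathcal F_\epsilon.
\]
This set is open. The first assertion holds for $f$ in the intersection of all these sets, and the second then follows from Theorem~\ref{th:main}. It remains to show that $\mathcal O$ is dense. Fix $f_0\in C^s$. Below, $C$ denotes constants independent of $\delta$.

The points where the lower local dimension of $\lambda$ is at most $sr/2$ form a set of Hausdorff dimension at most $sr/2$; see~\cite[Proposition~2.3]{Fal}. This set is $\lambda$-null. Hence, there are $\beta>sr/2$ and a Borel set $E$ with $\lambda(E)\ge1-\eta/4$ such that
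\[
\lambda(E\cap Q)\le C\delta^\beta\quad\text{for every cube $Q$ of small side $\delta$.}
\]
Choose $s<\sigma<\tau$ with $\tau r/2<\beta$, and set $\epsilon^2=\delta^\tau$.

Take $\kappa\in(0,1)$ with $\kappa^n\ge1-\eta/4$. Averaging over translations, we find a grid of cubes $Q$ of side $\delta$ whose concentric subcubes $Q'$ of side $\kappa\delta$ have total mass at least $1-\eta/4$. Let $\chi_Q$ be a smooth function, supported in the interior of $Q$ and equal to $1$ on $Q'$, with $C^s$-norm at most $C\delta^{-s}$. For independent $\theta_Q$, uniform on $[0,1]$, put
\[
f:=f_0+\delta^\sigma\sum_Q\theta_Q\chi_Q\,e.
\]
Then $\|f-f_0\|_{C^s}\le C\delta^{\sigma-s}\to0$ as $\delta\to0$.

Fix $h\in\mathcal F_\epsilon$. The random variables
\[
Z_Q:=\lambda\bigl(E\cap Q'\cap\{|h\circ f|\le3K\epsilon^2\}\bigr)
\]
are independent and $0\le Z_Q\le\lambda(E\cap Q)$. By~\eqref{eq:incr}, $\E\sum Z_Q\le6K\delta^{\tau-\sigma}\le\eta/4$ for small $\delta$. As $\sum\lambda(E\cap Q)^2\le C\delta^\beta$, Hoeffding's inequality yields
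\[
\mathbb P\Bigl(\sum Z_Q>\eta/2\Bigr)\le\exp(-\delta^{-\beta}/C).
\]

Fix a ball containing the ranges of all these $f$. By rounding the coefficients, we see that $\mathcal F_\epsilon$ contains a $K\epsilon^2$-net for the uniform norm on this ball, the logarithm of whose cardinality is at most
\[
C\epsilon^{-r}\log(1/\epsilon)\le C\delta^{-\tau r/2}\log(1/\delta)=o(\delta^{-\beta}).
\]
For small $\delta$, some realization of $f$ therefore satisfies $\sum Z_Q\le\eta/2$ for every element of the net. Then $\lambda(|h\circ f|\le2K\epsilon^2)\le\eta$ for all $h\in\mathcal F_\epsilon$, that is, $f\in\mathcal O$.
\end{proof}

\section{Generic smooth laws}

The entropy bound deteriorates as $s$ grows, so smooth functions need a different argument.

\begin{Theorem}\label{th:smooth}
Let $D\subset\R^n$ be open, and assume that $n\ge2m$ or $n=d-1>m$. For every $f$ in a residual subset of $C^\infty(D;\R^d)$ with the Whitney topology,
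\[
|f^{-1}(W(G))|=0,\qquad G\in\M.
\]
Consequently, $f(\xi)$ is well posed whenever it is square-integrable and $\xi$ has a density.
\end{Theorem}

We treat the two cases in separate lemmas. We use the following facts from~\cite[Chapters~2 and~9]{BCR} and~\cite[Theorems~II.4.9 and~II.4.13]{GG}. A projection of a semialgebraic set is semialgebraic and has no larger dimension. A semialgebraic set of positive codimension lies in the zero set of a nonzero polynomial. Finally, let $Z$ be a semialgebraic set of codimension $c$ in the space of $l$-tuples of jets. For generic $f$, the $l$-tuples of distinct points at which the jets of $f$ belong to $Z$ form a finite union of submanifolds of codimension at least $c$. There are no such tuples if $c>nl$.

\begin{Lemma}\label{lem:high}
If $n\ge2m$, then a generic $f\in C^\infty(D;\R^d)$ satisfies $|f^{-1}(A)|=0$ for all walls $A$ of rank $m$.
\end{Lemma}

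\begin{proof}
Let $J:=2d+3$. A generic $f$ has the following two properties.
\begin{enumerate}[label={\rm(G\arabic*)}]
\item If $\omega$ is a nonconstant affine function and $c$ is a smooth curve in $D$ with $c'(0)\ne0$, then $\nabla(\omega\circ f)(c(\cdot))$ does not vanish to infinite order at $0$.
\item There are no affine functions $\alpha_i,\beta_j$ and distinct points $u_{ij}$, $1\le i,j\le J$, such that each $\beta_j-\alpha_i$ is nonconstant and $(\beta_j-\alpha_i)\circ f$ vanishes with its gradient at $u_{ij}$.
\end{enumerate}
For (G1), parametrize $c$ by one of the coordinates. The slope of $\omega$ and the derivatives of $c$ of orders $1,\dots,k$ depend on $d+(n-1)k$ parameters. The vanishing of the $q$th derivative of $\nabla(\omega\circ f)\circ c$ imposes $n$ independent linear conditions on the derivatives of $f$ of order $q+1$. Taking $q=1,\dots,k$, we get a set of jets of codimension at least $k-d$, which exceeds $n$ for large $k$. For (G2), the codimension is at least $(n+1)J^2-2J(d+1)>nJ^2$.

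Let $\omega_0$ be nonconstant with $\nabla(\omega_0\circ f)(u_0)=0$. We use Jacobian extensions, as in~\cite{Board}. Consider the polynomials with integer coefficients in the derivatives of $\omega\circ f$ at $u$. They form a countable family of smooth functions of $(\omega,u)$. Let $\mathcal I$ consist of those that vanish at $(\omega_0,u_0)$. Choose $F_1,\dots,F_l\in\mathcal I$ with independent $u$-gradients at this point and with $l$ maximal.

Suppose that $l<n$. For a suitable choice of $l+1$ coordinates,
\[
VF:=\det\frac{\partial(F_1,\dots,F_l,F)}{\partial(u^{i_0},\dots,u^{i_l})}
\]
defines a vector field $V$ that is nonzero at $(\omega_0,u_0)$. By maximality, $V\mathcal I\subset\mathcal I$. As $\mathcal I$ contains the components of $\nabla(\omega\circ f)$, the integral curve of $V(\omega_0,\cdot)$ through $u_0$ contradicts (G1). Hence, $l=n$. By the implicit function theorem, all such pairs $(\omega_0,u_0)$ lie on countably many graphs $u=\zeta(\omega)$ of Lipschitz maps.

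Now let $|f^{-1}(A)|>0$, and take $E$ from Lemma~\ref{lem:tan}. Shrinking $E$, we can assume that $u=\zeta(\omega_u)$ on $E$ for a single $\zeta$. Then $E$ is a Lipschitz image of the compact set
\[
T:=\{(t_1(u),t_2(u)):\ u\in E\}\subset\R^m\times\R^m.
\]
It follows that $n=2m$ and $|T|>0$. By Fubini's theorem and H\"older's inequality, $T$ contains a product of two sets of $J$ points each. This contradicts (G2).
\end{proof}

For hypersurfaces we prove more: splitting forces $f$ to satisfy a fixed algebraic differential equation.

\begin{Lemma}\label{lem:hyp}
Let $n=d-1>m$. There are an integer $k$ and a nonzero polynomial $\Theta$ on the space of $k$-jets, depending only on $S$, with the following property. For all $f\in C^k(D;\R^d)$ and $G\in\M$, the $k$-jet of $f$ is a zero of $\Theta$ at almost every point of $f^{-1}(W(G))$.
\end{Lemma}

\begin{proof}
Define the normal $\mathbf n$ by $S(\mathbf n,v)=\det(\partial_1f,\dots,\partial_nf,v)$. Then $S[\mathbf n]$ is a nonzero polynomial in $Df$, and we include it as a factor of $\Theta$. Let $E_0$ be a Borel subset of $f^{-1}(W(G))$ of positive measure on which $S[\mathbf n]\ne0$. It suffices to show that a further nonzero polynomial, depending only on $S$, vanishes at the jet of $f$ at some point of $E_0$.

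Apply Lemma~\ref{lem:tan} to one of the walls~\eqref{eq:cover}. We get a compact set $E\subset E_0$ of positive measure and continuous functions $x_i=g(t_i)$ on $E$, with $x_1\ne x_2$. They satisfy~\eqref{eq:two} at $y=f(u)$ with a common constant, and
\begin{equation}\label{eq:sys}
\ell_{x_i}(f)=\phi,\qquad Df^TSx_i=\nabla\phi.
\end{equation}
By~\eqref{eq:two} and~\eqref{eq:id},
\begin{equation}\label{eq:orth}
|S(z-x_i,f-x_i)|\le C|z-x_i|^2,\qquad z\in G.
\end{equation}

\emph{Step 1: a rank condition.} From~\eqref{eq:sys} and~\eqref{eq:id}, we obtain
\[
x_2-x_1=\mu\mathbf n,\qquad\mu=2S(\mathbf n,f-x_1)/S[\mathbf n]\ne0.
\]
Thus, $f-x_1$ and the range of $Df$ span $\R^d$. By symmetry, the same is true for $f-x_2$. The system~\eqref{eq:sys} therefore has an invertible differential in $x_i$. By the implicit function theorem and continuity, the $x_i$ are locally Lipschitz on $E$. Shrinking $E$, we can assume that the $x_i$ and $t_i$ are restrictions of $C^1$ maps.

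Differentiating $Df^TS(x_2-x_1)=0$ at a density point of $E$, we get
\begin{equation}\label{eq:rank}
Df^TS\,Dx_1-\mu S(\mathbf n,D^2f)=Df^TS\,Dx_2.
\end{equation}
This matrix has rank at most $m$, because $\ker Dt_2\subset\ker Dx_2$. From now on, we write $x=x_1$ and $t=t_1$.

\emph{Step 2: $Dt$ has rank $m$ at density points of $E$.} Fix such a point $u$ and put $y=f(u)$. Along a sequence $\rho\downarrow0$, the maps $\zeta\mapsto(g(t+\rho\zeta)-g(t))/\rho$ converge to a map $g_0$. By~\eqref{eq:param}, its values span a subspace $L$ of dimension at least $m$. By~\eqref{eq:orth}, $y-x$ is $S$-orthogonal to $L$.

Let $v\in\ker Dt(u)$. Choose $u'=u+\rho v+o(\rho)$ in $E$, and put $y'=f(u')$, $x'=x(u')$, and $z=g(t+\rho\zeta)$. Then $x'=x+o(\rho)$, and
\begin{align*}
S(z-x,y'-y)={}&S(z-x',y'-x')-S(x-x',y'-x')\\
&-S(z-x,y-x)+S(z-x,x'-x).
\end{align*}
Applying~\eqref{eq:orth} to the first three terms and dividing by $\rho^2$, we obtain $|S(g_0(\zeta),Df\,v)|\le C'|\zeta|^2$, with $C'$ independent of $v$. Since $v$ can be rescaled, $Df\,v$ is $S$-orthogonal to $L$. Hence, $\dim\ker Dt+1\le d-m$, which proves the claim.

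\emph{Step 3: along a level set of $t$, finitely many parameters determine the matrix~\eqref{eq:rank}.} After shrinking $E$ once more, we have $C^1$ coordinates $(t,\sigma)\in\R^m\times\R^{n-m}$ near $E$. Put $E_t:=\{\sigma:u(t,\sigma)\in E\}$ and, where $g$ is differentiable, $\Pi(t):=Dg(t)^TS$. By~\eqref{eq:orth},
\begin{equation}\label{eq:fiber}
\Pi(t)\bigl(f(u(t,\sigma))-g(t)\bigr)=0,\qquad\sigma\in E_t.
\end{equation}
Lusin's theorem gives a set $T$ of positive measure on which $|E_t|>0$ and both $\Pi(t)$ and $1_{E_t}\in L^1$ are continuous in $t$. Fix a density point $t\in T$ such that $u(t,\sigma)$ is a density point of $E$ for almost every $\sigma\in E_t$. Write $\Pi=\Pi(t)$ and $M:=\Pi\,Df$.

For a coordinate vector $e_i\in\R^m$, choose $t_l=t+\rho_l(e_i+o(1))$ in $T$ with $\rho_l\downarrow0$ and $\sum_l|E_t\setminus E_{t_l}|<\infty$. Almost every $\sigma\in E_t$ belongs to $E_{t_l}$ for all large $l$. For $y=f(u(t,\sigma))$, it follows from~\eqref{eq:fiber} that
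\[
\rho_l^{-1}\Pi(t_l)(g(t_l)-y)=\rho_l^{-1}\Pi(t_l)\bigl(f(u(t_l,\sigma))-y\bigr)\to M\,\partial_{t^i}u.
\]
The left side is affine in $y$. A pointwise limit of affine maps on any set is the restriction of an affine map. Thus, there is an affine map $H:\R^d\to\R^{m\times m}$ with $H(f)=M\,\partial_tu$ for almost every $\sigma\in E_t$.

Differentiating~\eqref{eq:fiber} in $\sigma$ gives $M\,\partial_\sigma u=0$ almost everywhere on $E_t$. Hence, $M=H(f)\,Dt$. The matrix $M$ has rank $m$, because $\Pi$ has rank $m$, $\Pi(f-x)=0$, and $f-x$ complements the range of $Df$. Therefore, $H(f)$ is invertible. As $Dx=Dg(t)\,Dt$, the matrix~\eqref{eq:rank} equals
\[
\Lambda:=M^TH(f)^{-1}M-\frac{2S(\mathbf n,f-x)}{S[\mathbf n]}\,S(\mathbf n,D^2f),
\]
where $x=g(t)$, $\Pi$, and $H$ are now constants. We have shown that $\Lambda$ is singular on a subset $E'\subset E$ of positive volume in the manifold
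\[
\{u:\ \Pi(f(u)-x)=0,\ \operatorname{rank}M(u)=m\}.
\]
This manifold has dimension $n-m\ge1$.

\emph{Step 4: elimination of the parameters.} Shrinking $E'$, we find a square submatrix of $\Lambda$ of corank exactly one on $E'$. We also find a coordinate vector whose orthogonal projection $V$ on $\ker M$ is nonzero on $E'$. Let $\Delta$ be the determinant of the submatrix. The field $V$ is tangent to the manifold and $\Delta=0$ on $E'$. By induction, using density points,
\begin{equation}\label{eq:jets}
V^q\Delta=0,\qquad1\le q\le k-2,
\end{equation}
almost everywhere on $E'$.

The function $V^q\Delta$ is rational in $(x,\Pi,H)$ and the $(q+2)$-jet of $f$. It is affine in the derivatives of order $q+2$, with the nonzero linear part
\[
-\mu S\bigl(\mathbf n,D^{q+2}f(a,b,V,\dots,V)\bigr).
\]
Here $a\otimes b\ne0$ is the cofactor matrix of the submatrix, extended by zeros.

In the space of parameters and $k$-jets, consider the semialgebraic set where the denominators, $\mu$, and $V$ are nonzero, the submatrix has corank one, and~\eqref{eq:jets} holds. All conditions except~\eqref{eq:jets} involve only the parameters and the $2$-jet. Hence, this set has codimension at least $k-2$. Take $k-2$ larger than $d+md+m^2(d+1)$, the number of parameters. The projection of the set to the jet space then lies in the zero set of a nonzero polynomial. The product of these polynomials over the finitely many choices of the submatrix and the coordinate vector is the required factor of $\Theta$.
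\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
If $n\ge2m$, apply Lemma~\ref{lem:high} to the walls~\eqref{eq:cover}. If $n=d-1>m$, apply Lemma~\ref{lem:hyp}: for generic $f$, the jet of $f$ is a zero of $\Theta$ only on a null set. Theorem~\ref{th:split} gives the last assertion.
\end{proof}

\section{Sharpness of the conditions}

A plan \emph{splits} a point $y$ if the conditional law of $x$ given $y$ is not a Dirac measure.

\begin{Theorem}\label{th:sharp}
\begin{enumerate}
\item Let $1\le n\le m$. There is $\bar f\in C^\infty(I;\R^d)$ such that for every $f$ in a $C^2$-neighborhood of $\bar f$, the input $f(\xi)$ has no optimal map for some $\xi$ with a density on $I$.
\item Some compactly supported law vanishes on all walls of rank $m-1$ and has no optimal map.
\item Let $m=d-1$, and let $\lambda'$ be a probability measure that violates {\rm(A1)}. There are a compact set $A$ with $\lambda'(A)>0$ and a compactly supported law $\nu$, equivalent to $\lambda'$ on $A$, whose only optimal plan splits almost every point of $A$.
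\end{enumerate}
\end{Theorem}

All three statements come from perturbations of one model. Let $n\le m$, and choose a subspace of $\R^d$ with coordinates $(a,b,c)\in\R\times\R^{n-1}\times\R$ in which the scalar square is $a^2+|b|^2-c^2$. For $u=(u^1,u')\in\R\times\R^{n-1}$, set
\begin{align*}
\bar f_0(u)&:=(0,4u',-3u^1),&\bar f_\pm&:=\bar f_0+(\pm4,0,5),\\
\bar\rho_0(u)&:=\tfrac32+5u^1,&\bar\rho_\pm&:=\bar\rho_0-3.
\end{align*}
A direct computation gives
\begin{equation}\label{eq:model}
S[\bar f_i(u)-\bar f_j(v)]+(\bar\rho_i(u)-\bar\rho_j(v))^2=16|u-v|^2+64\cdot1_{\{i,j\}=\{+,-\}}.
\end{equation}
Put $\delta(y,z):=\sqrt{-S[y-z]}$. For functions $f_0,f_\pm,\rho_0$ close to those of the model, define
\[
F_\pm(u,v):=\rho_0(u)-\delta(f_0(u),f_\pm(v)).
\]
In the model itself,~\eqref{eq:model} yields
\[
\bar F_\pm(u,v)=\bar\rho_\pm(v)+\frac{16|u-v|^2}{\bar\rho_0(u)-\bar\rho_\pm(v)+\delta(\bar f_0(u),\bar f_\pm(v))},
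\]
and the denominator equals $6$ at $u=v=0$. Fix a small closed ball $B$ centered at $0$ such that, for $u,v\in B$, we have $\bar\rho_0\ge1$, $\bar\rho_\pm\le-1$, $\delta\ge2$, and $D^2_{uu}\bar F_\pm\ge\mathrm{Id}$. The minimum of $\bar F_\pm(\cdot,v)$ is attained at $v$.

\begin{Lemma}\label{lem:model}
Let $f_0-\bar f_0$ and $\rho_0-\bar\rho_0$ be sufficiently small in the Lipschitz norm on $B$, and let $f_\pm-\bar f_\pm$ be sufficiently small in $C^1(B)$. Assume that $F_\pm(\cdot,v)$ is strictly convex on $B$ for $v\in\frac12B$, and let $\tau_\pm(v)$ be its minimizer. Then $\tau_\pm$ has a Borel right inverse $\sigma_\pm$ on $\frac14B$.

For every probability measure $\lambda$ on $\frac14B$, there is a law $\nu=\nu_0+\nu_++\nu_-$ such that $\nu_0$ and $\nu_\pm$ are equivalent to the images of $\lambda$ under $f_0$ and $f_\pm\circ\sigma_\pm$. This law has a unique optimal plan, which splits $\nu_0$-almost every point.
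\end{Lemma}

\begin{proof}
The maps $\tau_\pm$ are continuous and uniformly close to the identity. By Brouwer's theorem, their ranges contain $\frac14B$, and the lexicographically smallest preimage defines $\sigma_\pm$. The functions $\rho_\pm(v):=F_\pm(\tau_\pm(v),v)$ have gradients $\nabla_vF_\pm(\tau_\pm(v),v)$. Hence, they are $C^1$-close to $\bar\rho_\pm$ on $\frac12B$.

The maps $f_i$ are injective, and the sheets $M_0:=f_0(B)$ and $M_\pm:=f_\pm(\frac12B)$ are disjoint. On their union, define $\rho(f_i(u)):=\rho_i(u)$ and
\[
\kappa(y,z):=S[y-z]+(\rho(y)-\rho(z))^2.
\]
We have $\rho>0$ on $M_0$ and $\rho<0$ on $M_\pm$. By~\eqref{eq:model} and the closeness to the model, $\kappa>0$ for distinct points of the same sheet and on $M_+\times M_-$. By the definition of $\rho_\pm$, we have $\kappa(f_0(u),f_\pm(v))\ge0$, with equality exactly when $u=\tau_\pm(v)$.

Let $\xi$ have the law $\lambda$, and let $\iota$ be an independent uniform sign. Given $(\xi,\iota)$, let $Y$ take the two values $f_0(\xi)$ and $f_\iota(\sigma_\iota(\xi))$, with the probabilities for which $\rho(Y)$ has mean zero. Let $\nu$ be the law of $Y$.

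For a $\sigma$-algebra $\mathcal G$, let $X=\E(Y|\mathcal G)$ and let $Y'$ be a conditionally independent copy of $Y$. Then
\[
\E S(X,Y)=\E\bigl(S[Y]+\rho(Y)^2\bigr)-\tfrac12\E\kappa(Y,Y')-\E\bigl(\E(\rho(Y)|\mathcal G)^2\bigr).
\]
The last two terms vanish for $\mathcal G=\sigma(\xi,\iota)$. Hence, this choice gives an optimal plan, and the two terms vanish for every optimal plan with $\mathcal G=\sigma(X)$.

Under an optimal plan, the conditional law of $Y$ given $X$ is therefore one of the two-point laws constructed above. The distribution of its label $(\xi,\iota)$ is determined by the restrictions of $\nu$ to $M_\pm$. Thus, the optimal plan is unique. The coordinate $a$ of $X$ has the sign $\iota$, and both signs have positive probability given $Y=f_0(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(a): Identify three disjoint balls in $I$ with $B$ by affine maps, and let $\bar f$ equal $\bar f_0$, $\bar f_+$, and $\bar f_-$ on them. For $f$ close to $\bar f$ in $C^2$, let $f_0,f_\pm$ be its restrictions and take $\rho_0=\bar\rho_0$. Then $F_\pm$ is strictly convex in $u$. By the implicit function theorem, $\tau_\pm$ is $C^1$-close to the identity, so $\sigma_\pm$ is a diffeomorphism onto its image.

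Apply Lemma~\ref{lem:model} with the uniform law $\lambda$. The resulting $\nu$ is the law of $f(\xi)$ for some $\xi$ with a density, and it has no atoms. For atomless laws, the map and plan problems have equal values~\cite[Theorem~2.1]{KS}. An optimal map would thus induce an optimal plan, which is impossible.

(b): Take $n=m$. By Theorem~\ref{th:generic} with $s=2$ and $r=m-1$, the neighborhood in (a) contains a function $f$ such that $|f^{-1}(A)|=0$ for all walls $A$ of rank $m-1$.

(c): Let $\lambda'$ charge a $c-c$ surface defined by $g_1,g_2$, with strictly positive normals in $C$. At each point $y$ of the surface, choose in a Borel way subgradients $q_1,q_2$ of $g_1,g_2$ that are limits of gradients at common points of differentiability. The vector with $w^j=1$ and $w^{-j}=q_1-q_2$ belongs to $C$. Fix a point $(y^0,q_1^0,q_2^0)$ in the support of the measure induced by $\lambda'$ on these triples.

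For $\eta>0$, take a compact set $A$ with $\lambda'(A)>0$ on which $(y,q_1,q_2)$ is within $\eta$ of this point. Replace $g_i$ by the supremum of its supporting affine functions with slopes within $\eta$ of $q_i^0$. This changes neither $g_1$ nor $g_2$ at the points corresponding to $A$ and $y^0$. Subtract from each $g_i$ its supporting affine function with slope $q_i^0$.

The set $A$ now lies in a graph over the hyperplane through $y^0$ with a strictly positive normal. An affine $S$-isometry takes $y^0$ to $0$ and this hyperplane to $\bar f_0(\R^m)$. Thus, with $n=m$ and small $\eta$,
\[
A\subset f_0(\tfrac14B),\qquad f_0=\bar f_0+(h_1-h_2)e.
\]
Here the vector $e$ does not depend on $\eta$, and the $h_i$ are convex functions with $h_i(0)=0$ and Lipschitz constants $O(\eta)$.

Take $f_\pm=\bar f_\pm$ and consider
\[
\Phi(u,\theta):=\bar\rho_0(u)-\delta(\bar f_0(u)+\theta e,\bar f_\pm(v)).
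\]
For $u,v\in B$ and $|\theta|\le\theta_0$ with small $\theta_0$, we have $D^2_{uu}\Phi\ge\frac12\mathrm{Id}$. For a large constant $L$, the function $\Phi+L\theta^2$ is strictly convex in $(u,\theta)$. For a large constant $L'$, the convex function
\[
\Phi(u,\alpha-\beta)+L(\alpha-\beta)^2+L'(\alpha+\beta),\qquad|\alpha|,|\beta|\le\theta_0/2,
\]
increases in $\alpha$ and $\beta$. Both constants are independent of $v$ and $\eta$. Substituting $\alpha=h_1(u)$ and $\beta=h_2(u)$, we see that $F_\pm$ is strictly convex in $u$ for
\[
\rho_0:=\bar\rho_0+L(h_1-h_2)^2+L'(h_1+h_2).
\]
For small $\eta$, Lemma~\ref{lem:model} applies. We take for $\lambda$ the normalized image of $\lambda'|_A$ under $f_0^{-1}$.
\end{proof}

\section{Equilibrium with insider}\label{sec:equil}

Let $d=2m$, $S((r,s),(u,v))=\ip{s}{u}+\ip{r}{v}$, and $Y=(U,V)$. Here $U$ is the order of the noise traders and $V$ is the value of the $m$ assets. An \emph{equilibrium} consists of a square-integrable $Y$-measurable total order $R$ and a Borel pricing rule $\pi:\R^m\to\R^m$. It is required that $\pi(R)=\E(V|R)$ and that $R$ maximize $r\mapsto\ip{r-U}{V-\pi(r)}$.

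\begin{Theorem}\label{th:equil}
If {\rm(B1)} holds and either $V$ is bounded or $\conv\supp U=\R^m$, then an equilibrium with a monotone pricing rule exists. If $\nu(W(G))=0$ for all $G\in\M$, in particular under {\rm(B2)}, then all equilibria have the same price $\pi(R)$, and those with monotone $\pi$ have the same total order $R$.
\end{Theorem}

\begin{proof}
We use two results from~\cite[Section~6]{KS}. First, under either assumption on $(U,V)$, an equilibrium with monotone $\pi$ exists as soon as a map induces an optimal plan. Theorem~\ref{th:main} provides such a map.

Second, for every equilibrium, $X:=(\E(U|R),\pi(R))$ is a map that induces an optimal plan. Moreover, if $\pi$ is monotone, its graph lies in an optimal set $G$. By Theorem~\ref{th:split}, $X$ is unique, and hence so is the price. For monotone $\pi$, the vector $Z:=(R,\pi(R))$ belongs to $G$, and $S[Z-X]=0$. By Lemma~\ref{lem:iso}, $O_G(Y)$ contains both $X$ and $(X+Z)/2$. As $Y\notin W(G)$, we conclude that $Z=X$.
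\end{proof}

By Theorem~\ref{th:generic}, all these conclusions hold when $(U,V)$ is a generic $C^2$ function of $m+1$ factors with a joint density on a cube. For $m\ge2$, this is fewer than the $2m$ dimensions of $(U,V)$.

\begin{thebibliography}{99}

\bibitem{Board} J.~M. Boardman. Singularities of differentiable maps. \emph{Publ. Math. IH\'ES}, 33:21--57, 1967.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{Fal} K.~Falconer. \emph{Techniques in Fractal Geometry}. Wiley, 1997.

\bibitem{Gigli} N.~Gigli. On the inverse implication of Brenier--McCann theorems and the structure of $(\mathcal P_2(M),W_2)$. \emph{Methods Appl. Anal.}, 18:127--158, 2011.

\bibitem{GG} M.~Golubitsky and V.~Guillemin. \emph{Stable Mappings and Their Singularities}. Springer, 1973.

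\bibitem{KT} A.~N. Kolmogorov and V.~M. Tikhomirov. $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk}, 14(2):3--86, 1959.

\bibitem{KSdual} D.~Kramkov and M.~S\^{\i}rbu. Backward martingale transport and Fitzpatrick functions in pseudo-Euclidean spaces. arXiv:2209.04664.

\bibitem{KSsing} D.~Kramkov and M.~S\^{\i}rbu. Singularities of Fitzpatrick and convex functions. arXiv:2212.09954.

\bibitem{KS} D.~Kramkov and M.~S\^{\i}rbu. Backward martingale transport maps and equilibrium with insider. arXiv:2304.08290.

\bibitem{KX} D.~Kramkov and Y.~Xu. An optimal transport problem with backward martingale constraints motivated by insider trading. \emph{Ann. Appl. Probab.}, 32:294--326, 2022.

\bibitem{MS} S.~Malamud and A.~Schrimpf. Persuasion by dimension reduction. arXiv:2110.08884.

\bibitem{RV} J.-C. Rochet and J.-L. Vila. Insider trading without normality. \emph{Rev. Econ. Stud.}, 61:131--152, 1994.

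\bibitem{Zaj} L.~Zaj\'{\i}\v{c}ek. On the differentiation of convex functions in finite and infinite dimensional spaces. \emph{Czechoslovak Math. J.}, 29:340--348, 1979.

\end{thebibliography}

\end{document}
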